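\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Sturm separation proof of a theorem of Forg\'acs and Tran}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forg\'acs and Tran proved that the zeros of the polynomials $P_m(z)$
generated by $1/((1-t)^n+zt^r)$ lie in an explicit interval for large $m$,
and are dense there. We give a short, elementary proof, which compares
$P_m(z)$ with a sinusoidal solution of the same recurrence. It needs no
asymptotic estimates, works for every $m\ge0$, and encloses each zero
between two explicit points.\\
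\textbf{MSC:} 30C15, 26C10, 39A21
\end{abstract}

\section{Introduction}

Since the work of Sturm \cite{sturm} it has been known that one can locate
the zeros of a solution of a second order linear equation without computing
it. The Wronskian of two independent solutions keeps its sign, and so either
solution alternates in sign at the zeros of the other. Geometrically, the
two solutions are the coordinates of a point that always turns the same way
about the origin. Equations of higher order do not behave like this in
general, but a well chosen pair of their solutions may. We exhibit such a
pair for a recurrence studied by T.~Forg\'acs and K.~Tran, and deduce their
main theorem \cite[Theorem 1]{ft} in the following form.

\begin{thm}\label{main}
Let $n$ and $r$ be positive integers, not both equal to $1$. Define
polynomials $P_m(z)$ by
\begin{equation}\label{gf}
\sum_{m=0}^{\infty}P_m(z)t^m=\frac{1}{(1-t)^n+zt^r},
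\end{equation}
and put
\[
I=\begin{cases}
(0,\infty) & \text{if } n,r\ge2,\\
(0,\,n^n/(n-1)^{n-1}) & \text{if } r=1,\\
((r-1)^{r-1}/r^r,\,\infty) & \text{if } n=1.
\end{cases}
\]
For every $m\ge0$, all zeros of $P_m$ are simple and belong to $I$. Every
nonempty open subinterval of $I$ contains a zero of $P_m$ for all
sufficiently large $m$. In particular, for each $M$, the zeros of the
polynomials $P_m$ with $m\ge M$ form a dense subset of $I$.
\end{thm}

In \cite{ft} the zeros are shown to lie in $I$ for large $m$, and the
statement for all $m$ is posed as Problem~12. The proof there determines the
roots of smallest modulus of the denominator in \eqref{gf}, classifies its
multiple roots, and estimates a partial fraction expansion in three
asymptotic regimes, with a computer check for $n\le85$. The case $n=1$ goes
back to Tran \cite{tran}, and the sequel \cite{ft2} carries the asymptotic
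method over to denominators $Q(t)+zt^r$, where $Q$ has only positive zeros.

That the zeros are real for all $m$ is known from total positivity. For
$n>r$ it follows from Y.~Yu's theorem on rays in Pascal's triangle
\cite{yu}. P.~Br\"and\'en and L.~Saud Maia Leite \cite[Theorem 4.5]{bs}
proved it, together with interlacing, for the general denominators
$Q(t)+zt^r$. They use Whitney's reduction of totally nonnegative matrices,
interlacing sequences of polynomials, and a limiting argument. These two
theorems give neither the finite nonzero endpoints of $I$ nor the density of
the zeros.

The proof below obtains reality, the interval and density together, from a
single inequality (Proposition~\ref{separation}). That inequality is proved
by applying repeatedly the fact that the sum of two plane vectors points
between them. Nothing beyond elementary calculus is assumed.

Several ingredients come from earlier work. The curve $z(\theta)$, and the
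plan of finding as many sign changes along it as the degree allows, are from
\cite{ft}. Proving its monotonicity by logarithmic differentiation is an
idea from \cite{ft2}. Following a polar angle is a device associated with
Pr\"ufer \cite{prufer}. Our induction is a counterpart, for plane vectors,
of the summation recursions for interlacing polynomials in \cite{sv,bs}, and
is related in spirit to the oscillation theory of cyclic feedback systems
\cite{mps}. The step that we have not seen elsewhere is to run this
induction on the pair formed by $P_m(z)$ and an explicit solution, which
gives the sign of $P_m$ at prescribed points for every $m$.

Section~\ref{prelim} introduces the curve and proves the inequality.
Section~\ref{proof} deduces Theorem~\ref{main}, and Section~\ref{open}
raises two questions about the reach of the method.

\section{Preliminaries}\label{prelim}

Throughout, $n$ and $r$ are as in Theorem~\ref{main}, and $P_m=0$ for $m<0$.
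For a sequence $(u_m)_{m\in\mathbb Z}$ we write $\nabla u_m=u_m-u_{m-1}$, so
that
\begin{equation}\label{pascal}
\nabla^ju_m=\nabla^ju_{m-1}+\nabla^{j+1}u_m\qquad(j\ge0).
\end{equation}

\begin{lem}\label{degree}
We have $P_0=1$ and $\deg P_m\le\lfloor m/r\rfloor$ for $m\ge0$. Moreover,
\[
\nabla^nP_m(z)=-zP_{m-r}(z)\qquad(m\ge1).
\]
\end{lem}

\begin{proof}
The right side of \eqref{gf} equals
$\sum_{k\ge0}(-z)^kt^{rk}(1-t)^{-n(k+1)}$, which gives the first two
assertions. For the third, multiply \eqref{gf} by $(1-t)^n+zt^r$ and take
the coefficient of $t^m$.
\end{proof}

Next we parametrize $I$ in such a way that one root of the denominator is
explicit. Given $\theta\in(0,\pi/r)$, define $\psi>0$ by
\[
r\theta+n\psi=\pi.
\]
Since $n$ and $r$ are not both $1$, we have $\theta+\psi<\pi$. Hence the
numbers
\[
\rho=\frac{\sin\psi}{\sin(\theta+\psi)},\qquad
\sigma=\frac{\sin\theta}{\sin(\theta+\psi)},\qquad
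z(\theta)=\frac{\sigma^n}{\rho^r}
\]
are positive. The addition formula for the sine gives
$\rho e^{-i\theta}+\sigma e^{i\psi}=1$. Thus the nonreal number
$\tau=\rho e^{-i\theta}$ satisfies
\begin{equation}\label{root}
1-\tau=\sigma e^{i\psi}\qquad\text{and}\qquad(1-\tau)^n=-z(\theta)\tau^r.
\end{equation}

\begin{lem}\label{curve}
The function $z(\theta)$ is an increasing bijection from $(0,\pi/r)$ onto
$I$.
\end{lem}

\begin{proof}
Logarithmic differentiation of \eqref{root} with respect to $\theta$ gives
\[
\frac{z'}{z}=-\frac{r+(n-r)\tau}{1-\tau}\cdot\frac{\tau'}{\tau}.
\]
The first factor is nonzero because $\tau$ is not real, and the second has
imaginary part $-1$. So $z'$ never vanishes, and $z$ is strictly monotone.

Let $\theta\to0$. If $n\ge2$, then $\psi\to\pi/n$, so $\rho\to1$,
$\sigma\to0$ and $z\to0$. If $n=1$, then
\[
\rho=\frac{\sin r\theta}{\sin(r-1)\theta}\to\frac r{r-1},\qquad
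\sigma=\frac{\sin\theta}{\sin(r-1)\theta}\to\frac1{r-1},\qquad
z\to\frac{(r-1)^{r-1}}{r^r}.
\]
Exchanging $(r,\theta)$ with $(n,\psi)$ turns $z$ into $1/z$. Hence as
$\theta\to\pi/r$, that is, as $\psi\to0$, we have $z\to\infty$ if $r\ge2$,
and $z\to n^n/(n-1)^{n-1}$ if $r=1$. In every case the limits at $0$ and at
$\pi/r$ are the left and right endpoints of $I$, respectively.
\end{proof}

The heart of the proof is that the discrete Wronskian of $P_m(z)$ and any
solution with positive initial data stays positive.

\begin{prop}\label{separation}
Let $z>0$, and let $(y_m)_{m\in\mathbb Z}$ be a real sequence satisfying
$\nabla^ny_m=-zy_{m-r}$ for all $m$. Assume that $y_k>0$ for $-r\le k<0$,
and that $\nabla^jy_{-1}>0$ for $0\le j<n$. Then
\[
y_{m-1}P_m(z)-y_mP_{m-1}(z)>0\qquad\text{for all }m\ge0.
\]
\end{prop}

\begin{proof}
Put $v_m=y_m+iP_m(z)$. We show that $v_m$ turns counterclockwise, by less
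than $\pi$ at each step. Arguments of complex numbers will be real numbers,
not reduced modulo $2\pi$. The numbers $v_{-r},\dots,v_{-1}$ are positive,
and we give them the arguments $\alpha_{-r}=\dots=\alpha_{-1}=0$.

We claim that for each $m\ge0$ the numbers
$v_m,\nabla v_m,\dots,\nabla^nv_m$ are nonzero, and can be given arguments
$\alpha_m=\alpha_{m,0},\alpha_{m,1},\dots,\alpha_{m,n}$ such that
\begin{equation}\label{chain}
\alpha_{m-1}<\alpha_{m,0}<\alpha_{m,1}<\dots<\alpha_{m,n}\le\alpha_{m-r}+\pi.
\end{equation}
Granting this, the sequence $(\alpha_m)$ is nondecreasing, and so
$\alpha_{m-1}<\alpha_m<\alpha_{m-r}+\pi\le\alpha_{m-1}+\pi$. Therefore
$\im(\overline{v_{m-1}}\,v_m)>0$, which is the desired inequality.

We prove the claim by induction on $m$. The points
$v_0,\nabla v_0,\dots,\nabla^nv_0$ all have imaginary part $1$. They run
from right to left, since by \eqref{pascal} we have
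$\nabla^jv_0-\nabla^{j+1}v_0=\nabla^jy_{-1}>0$ for $j<n$. Their arguments in
$(0,\pi)$ therefore increase, and \eqref{chain} holds for $m=0$.

Now let $m\ge1$. By Lemma~\ref{degree} we have $\nabla^nv_m=-zv_{m-r}\ne0$,
so we may take
\[
\alpha_{m,n}=\alpha_{m-r}+\pi.
\]
The inequalities \eqref{chain} for the indices $0,\dots,m-1$ show that
$\alpha_{-r},\dots,\alpha_{m-1}$ is nondecreasing, and hence that
\begin{equation}\label{old}
\alpha_{m-r}\le\alpha_{m-1,0}<\dots<\alpha_{m-1,n-1}
<\alpha_{m-1-r}+\pi\le\alpha_{m,n}.
\end{equation}
If $r\ge2$, the first inequality is strict, because
$\alpha_{m-r}\le\alpha_{m-2}<\alpha_{m-1}$. As $r\ge2$ or $n\ge2$, it
follows that $\alpha_{m-r}<\alpha_{m-1,n-1}$. Thus the condition
\begin{equation}\label{gap}
0<\alpha_{m,j+1}-\alpha_{m-1,j}<\pi
\end{equation}
holds for $j=n-1$.

We descend through $j=n-1,\dots,0$. By \eqref{pascal}, $\nabla^jv_m$ is the
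sum of two nonzero vectors with arguments $\alpha_{m-1,j}$ and
$\alpha_{m,j+1}$. Under \eqref{gap} this sum is nonzero and points strictly
between them, so it has an argument $\alpha_{m,j}$ with
\begin{equation}\label{between}
\alpha_{m-1,j}<\alpha_{m,j}<\alpha_{m,j+1}.
\end{equation}
If $j\ge1$, then \eqref{old} and the instances of \eqref{between} obtained
so far give
\[
\alpha_{m-r}\le\alpha_{m-1,j-1}<\alpha_{m,j}<\alpha_{m-r}+\pi.
\]
So \eqref{gap} holds for $j-1$, and the descent continues. Together, the
inequalities \eqref{between} for $0\le j<n$ give \eqref{chain}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

A small example shows what is to be proved. For $n=3$ and $r=1$ we have
$I=(0,27/4)$ and $P_2(z)=z^2-6z+6$. The equally spaced angles $\pi/4$,
$\pi/2$, $3\pi/4$ give the points $z(\theta)=1/2$, $8/3$, $2+2\sqrt3$ of
$I$, where $P_2$ takes the values $13/4$, $-26/9$, $10-4\sqrt3$. The signs
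alternate, so these three points enclose both zeros. The same alternation
occurs for all $n$, $r$ and $m$.

\begin{prop}\label{signs}
Let $m\ge0$, and let $h$ be an integer for which $\theta_h=h\pi/(m+r+1)$
lies in $(0,\pi/r)$. Then
\[
(-1)^{h-1}P_m(z(\theta_h))>0.
\]
\end{prop}

\begin{proof}
Take $\theta=\theta_h$ and $z=z(\theta)$, and put $y_k=\im\tau^{-(k+r+1)}$
for $k\in\mathbb Z$. The operator $\nabla$ multiplies the sequence
$(\tau^{-k})$ by $1-\tau$. Hence \eqref{root} gives $\nabla^ny_k=-zy_{k-r}$
and
\[
\nabla^jy_k=\sigma^j\rho^{-(k+r+1)}\sin\bigl((k+r+1)\theta+j\psi\bigr).
\]
For $y_{-r},\dots,y_{-1}$ the angles in this formula are
$\theta,\dots,r\theta$, and for $\nabla^jy_{-1}$ with $0\le j<n$ they are
$r\theta+j\psi$. All of them lie in $(0,\pi)$, since $r\theta+n\psi=\pi$. So
Proposition~\ref{separation} applies. Because $(m+r+1)\theta=h\pi$, we have
\[
y_m=0\qquad\text{and}\qquad y_{m-1}=(-1)^{h-1}\rho^{-(m+r)}\sin\theta,
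\]
and its conclusion becomes $(-1)^{h-1}P_m(z)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $m\ge0$ and let $d=\lfloor m/r\rfloor$. The inequality $\theta_h<\pi/r$
means that $hr\le m+r$. So the multiples of $\pi/(m+r+1)$ in $(0,\pi/r)$ are
exactly $\theta_1,\dots,\theta_{d+1}$. By Lemma~\ref{curve},
Proposition~\ref{signs} and the intermediate value theorem, $P_m$ has zeros
$x_1,\dots,x_d$ with
\begin{equation}\label{enclosure}
z(\theta_1)<x_1<z(\theta_2)<x_2<\dots<x_d<z(\theta_{d+1}),
\end{equation}
and these lie in $I$. Since $P_m$ is nonzero and has degree at most $d$,
they are simple, and there are no other zeros in $\mathbb C$.

Let $J$ be a nonempty open subinterval of $I$. By Lemma~\ref{curve}, the
angles $\theta$ with $z(\theta)\in J$ form a nonempty open subinterval of
$(0,\pi/r)$. Once $2\pi/(m+r+1)$ is smaller than its length, it contains two
consecutive points $\theta_h$ and $\theta_{h+1}$. Then $x_h\in J$ by
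\eqref{enclosure}.
\end{proof}

\section{Some open problems}\label{open}

The proof of Proposition~\ref{separation} passes through the $n$ linear
factors of $(1-t)^n$ one at a time. The curve $z(\theta)$ and the enclosures
\eqref{enclosure}, however, make sense when the exponent is not an integer.

\begin{problem}
Do Theorem~\ref{main} and \eqref{enclosure} remain true for every real $n>2$
and every positive integer $r$?
\end{problem}

The numerator of \eqref{gf} determines where our induction starts. For a
general polynomial numerator, \cite[Problem 14]{ft} asks for a bound,
independent of $m$, on the number of zeros off the positive axis. This
suggests the following question.

\begin{problem}
Replace the numerator in \eqref{gf} by a real polynomial $N(t)$ with
$N(0)\ne0$. Can the phase of the comparison solution be chosen so that an
analogue of \eqref{enclosure} accounts for all but a bounded number of the
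zeros?
\end{problem}

\end{document}
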